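\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}\quad}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Jm}{J^{\mathrm{min}}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\ssq}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{A dichotomy for minimal idempotents in the Ellis semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
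We study the set $\Jm(X)$ of minimal idempotents in the Ellis semigroup of an arbitrary compact metric system $(X,T)$. We show that either all minimal idempotents are Borel maps, so that $|\Jm(X)|\le 2^{\aleph_0}$, or $|\Jm(X)|=2^{2^{\aleph_0}}$. The latter happens exactly when $X$ contains what we call a \emph{central choice domain}.

For minimal systems, the first alternative forces almost every fibre over the maximal equicontinuous factor to consist of distal points. For almost automorphic systems, the two alternatives are distinguished by a fibrewise form of independence. This extends a theorem of Fuhrmann and Liu on Floyd-Auslander systems.
\end{abstract}
\maketitle

\section{Introduction}
A topological dynamical system (TDS) $(X,T)$ is a continuous self-map $T$ of a compact metric space $X$. Its \emph{Ellis semigroup} $E(X)$ is the pointwise closure of $\{T^n: n\in\N\}$. Write $\cc=2^{\aleph_0}$. By the dynamical version of the Bourgain-Fremlin-Talagrand dichotomy \cite{BFT,GM}, either the system is \emph{tame}, in which case all elements of $E(X)$ are of Baire class one and $|E(X)|\le\cc$, or $|E(X)|=2^\cc$.

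This dichotomy does not tell us which algebraic part of $E(X)$ is large. Improving on a result of McMahon, Glasner and Glasner \cite{GG} showed that a minimal metric flow which is not PI has $2^\cc$ minimal left ideals. Kellendonk \cite{Kel} gave conditions under which the structure group has cardinality $2^\cc$. Neither result applies to almost automorphic systems, which have a single minimal left ideal and a small structure group. For these, the remaining candidate in the kernel of $E(X)$ is the set $\Jm(X)$ of minimal idempotents.

Continuing work of Haddad and Johnson \cite{HJ}, Fuhrmann and Liu \cite{FL} proved that the following are equivalent for a minimal Floyd-Auslander system: it is non-tame; $|\Jm(X)|>\cc$; it has uncountably many non-invertible fibres. These equivalences fail already for Toeplitz shifts. There are tame ones with uncountably many non-invertible fibres, and non-tame ones with only countably many, and hence with at most $\cc$ minimal idempotents \cite{FK,FKY}. The purpose of this article is to determine when a \emph{general} system has many minimal idempotents, and how many it then has.

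\paragraph{Main results}
The following notion is modelled on the choice domains of \cite{FL}. We call a Cantor set $C\ssq X$ a \emph{central choice domain} if there are continuous maps $y_0,y_1\colon C\to X$ with disjoint images such that, for all distinct $c_1,\dots,c_n\in C$ and all $\phi\in\{0,1\}^n$, the point
\[
\big(y_{\phi_1}(c_1),\dots,y_{\phi_n}(c_n)\big)\in X^n
\]
is almost periodic and proximal to $(c_1,\dots,c_n)$. Each choice is thus realised along a central set of times, in the sense of \cite{Fur}.

\begin{introthm}\label{thm:A}
For every TDS $(X,T)$, minimal or not, the following are equivalent.
\begin{enumerate}
\item Some minimal idempotent of $E(X)$ is not a Borel map;
\item $|\Jm(X)|>\cc$;
\item $|\Jm(X)|=2^\cc$;
\item $X$ contains a central choice domain.
\end{enumerate}
The same holds for every action of a countable group on a compact metric space.
\end{introthm}

In other words, there are many minimal idempotents precisely when one of them witnesses non-tameness by being non-Borel. The substance of the theorem is (1)$\Rightarrow$(4). The difficulty is that $\Jm(X)$ need not be closed, and that almost periodicity of a tuple is not a $G_\delta$ condition in general.

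Our second result shows that having few minimal idempotents is a severe restriction. Recall that a point is \emph{distal} if it is proximal only to itself.

\begin{introthm}\label{thm:B}
Let $(X,T)$ be a minimal TDS with maximal equicontinuous factor $\pi\colon X\to Z$. If $|\Jm(X)|<2^\cc$, then for Haar almost every $z\in Z$, all points of $\pi^{-1}(z)$ are distal. In particular, $(X,T)$ is point-distal and has zero entropy, and if all fibres of $\pi$ consist of mutually proximal points, then $(X,T)$ is regular almost automorphic.
\end{introthm}

For minimal TDS, this strengthens ``PI'', which is what \cite{GG} yields under the same hypothesis. It also shows that the regularity theorem for tame almost automorphic systems \cite{FGJO} needs only a bound on the number of minimal idempotents. Distal systems, which have exactly one idempotent, show that ``distal'' cannot be replaced by ``alone in its fibre''. The regular examples of \cite{FL} show that the converse of Theorem~\ref{thm:B} fails.

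For almost automorphic systems, Theorem~\ref{thm:A} turns into a concrete criterion. Non-tameness means that all patterns along some infinite set of times are realised by points \cite{KL}. Many minimal idempotents exist when they are realised by entire fibres.

\begin{introthm}\label{thm:C}
Let $(X,T)$ be almost automorphic with maximal equicontinuous factor $\pi\colon X\to Z$. Then $|\Jm(X)|=2^\cc$ if and only if there are disjoint closed sets $A_0,A_1\ssq X$ and a sequence $(t_\ell)$ in $Z$ such that for every $x\in\{0,1\}^\N$ there is $z\in Z$ with
\begin{equation}\label{eq:fib}
\pi^{-1}(z+t_\ell)\ssq A_{x_\ell}\qquad(\ell\in\N).
\end{equation}
In this case, $\Jm(X)$ contains a copy of $\beta\N$. A minimal Floyd-Auslander system has exactly $2^\cc$ minimal idempotents if it has uncountably many non-invertible fibres, and exactly $\cc$ otherwise.
\end{introthm}

The value $2^\cc$ for Floyd-Auslander systems can also be extracted from the construction in \cite{FL}, by running it with a choice domain of cardinality $\cc$. Our proof replaces the case analysis of that construction by one short argument.

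\paragraph{Outline}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:prep} gives a sufficient criterion for central choice domains and describes almost periodicity in PI towers. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C}, respectively.

\section{Preliminaries and background}\label{sec:prelim}
We refer to \cite{Aus,dV} for topological dynamics and to \cite{Kec} for descriptive set theory.

\subsection{The Ellis semigroup and its minimal idempotents}
Until the end of Section~\ref{sec:A}, $S$ is either $\N$, acting on the compact metric space $X$ by the iterates of $T$, or a countable group acting by homeomorphisms. We let $E(X)$ be the closure of $S$ in $X^X$. Every nonempty closed subsemigroup of $E(X)$ contains an idempotent, and every left ideal contains a minimal left ideal, which is closed. An idempotent is \emph{minimal} if it lies in a minimal left ideal. This agrees with the order-theoretic definition used in \cite{FL}; see \cite[Theorem~2.9]{HS}.

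A point is \emph{almost periodic} if it lies in a minimal set. Products always carry the diagonal action. We use the following standard facts freely.
\begin{itemize}
\item A point of a product is almost periodic if and only if all its finite subtuples are.
\item A continuous equivariant map between compact systems preserves almost periodicity, and each almost periodic point in its image has an almost periodic preimage.
\item If $y$ is almost periodic and proximal to $x$, then $y\in\ol{Sx}$. A pair which is both almost periodic and proximal lies on the diagonal.
\item In a metric system, the proximal pairs form a $G_\delta$ set.
\end{itemize}
The next lemma is the usual Auslander-Ellis argument.

\begin{lem}\label{lem:AE}
Let $(x_i,y_i)_{i\in I}$ be a family in $X\times X$. There is $v\in\Jm(X)$ with $vx_i=y_i$ for all $i$ if and only if, for each finite $F\ssq I$, the point $(y_i)_{i\in F}$ is almost periodic and proximal to $(x_i)_{i\in F}$.
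\end{lem}
\begin{proof}
If $v$ exists, then it fixes each $y_i$, and the condition follows. Conversely, by compactness, $\{p\in E(X): px_i=py_i\text{ for all }i\}$ is nonempty. It is a left ideal, so it contains a minimal left ideal $M$. As $(y_i)_{i\in I}$ is almost periodic, $\{p\in M:py_i=y_i\text{ for all }i\}$ is a nonempty closed subsemigroup. Let $v$ be an idempotent in it.
\end{proof}

\subsection{Flows and the PI structure theorem}
Put $G=\Z$ if $S=\N$, and $G=S$ otherwise. A \emph{flow} is an action of $G$ on a compact space. In a flow, the almost periodic points for $S$ and for $G$ coincide. Proximality in a flow refers to $G$.

If $S=\N$, let $\hat X$ be the natural extension of $(X,T)$ and let $\rho\colon\hat X\to X$ be the projection to the zeroth coordinate. If $S=G$, let $\hat X=X$ and let $\rho$ be the identity. In both cases, $\hat X$ is a metrisable flow, $\rho$ is $S$-equivariant, points with the same $\rho$-image are proximal, and each minimal subset of $X$ is the image of a minimal subflow of $\hat X$.

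For a factor map $\pi$, let $R^n_\pi$ be the set of $n$-tuples whose entries lie in one fibre. We call $\pi$ \emph{proximal} if all pairs in $R^2_\pi$ are proximal. We call it \emph{equicontinuous} if for each $\eps>0$ there is $\delta>0$ such that $d(gx,gx')<\eps$ whenever $g\in G$, $(x,x')\in R^2_\pi$ and $d(x,x')<\delta$. In the latter case, $R^2_\pi$ contains no proximal pair off the diagonal. Finite products and compositions of proximal factor maps are proximal. For a closed invariant subset $W$ of the square of a metric flow, put
\[
\RP(W)=\bigcap_{\eps>0}\ol{G(W\cap\Delta_\eps)}\ssq W,\qquad \Delta_\eps=\{(x,x'):d(x,x')<\eps\}.
\]

The following is the structure theorem of Ellis, Glasner and Shapiro, McMahon, and Veech \cite{EGS,McM76,Vee}, in the form stated in \cite[Section~1]{GG}. Item (iv) is the identification of the relative equicontinuous structure relation of a RIC extension with its relative regionally proximal relation; see \cite{Vee,dV}.

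\begin{thm}\label{thm:PI}
Let $Y$ be a minimal metrisable flow. There are a countable ordinal $\eta$ and a commutative diagram of minimal metrisable flows $X_\xi,Y_\xi$ $(\xi\le\eta)$ and $Z_{\xi+1}$ $(\xi<\eta)$ with the following properties.
\begin{enumerate}[(i)]
\item The $X_\xi$ form an inverse system of proximal extensions $\kappa_\xi\colon X_\xi\to Y$.
\item $Y_0$ is a proximal flow, $Z_{\xi+1}\to Y_\xi$ is equicontinuous, $Y_{\xi+1}\to Z_{\xi+1}$ is proximal, and at limit ordinals, $Y_\xi$ is the inverse limit of its predecessors.
\item The factor map $\pi_\xi\colon X_\xi\to Y_\xi$ is open, and almost periodic points are dense in each $R^n_{\pi_\xi}$.
\item For $\xi<\eta$, the map $\pi_\xi$ factors as $X_\xi\to Z_{\xi+1}\to Y_\xi$, and the first of these maps identifies exactly the pairs in $\RP(R^2_{\pi_\xi})$.
\item Each $R^n_{\pi_\eta}$ is topologically transitive.
\end{enumerate}
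\end{thm}
The flow $Y$ is \emph{PI} if $\pi_\eta$ is injective. Its \emph{height} is then the least $\xi$ for which $\pi_\xi$ is injective.

\subsection{Floyd-Auslander systems}\label{sec:FA}
We use the model from \cite[Section~2.2]{FL}. Let $\Sigma=\prod_n\{0,\dots,p_n-1\}$, with $p_n\ge2$, be an odometer. It contains $\Z$ as a dense subgroup. For $n\in\N$ and $0\le j<p_n$, let $\lambda^n_j$ be one of the self-maps $y\mapsto y/2$, $y\mapsto y$, $y\mapsto (y+1)/2$ of $[0,1]$. Put
\[
Q(n)=\{j:\lambda^n_j\text{ is the identity}\},\qquad \Lambda=\{n:|Q(n)|\ge2\}.
\]
It is assumed that $0\notin Q(n)$ for infinitely many $n$, that $p_n-1\notin Q(n)$ for infinitely many $n$, and that $Q(n)\ne\emptyset$ for all large $n$. Set
\[
I_\alpha=\bigcap_n\lambda^1_{\alpha_1}\circ\dots\circ\lambda^n_{\alpha_n}([0,1]),\qquad X=\{(\alpha,y)\in\Sigma\times[0,1]:y\in I_\alpha\}.
\]
The set $X$ is compact. The continuous map $T$ sends $\{\alpha\}\times I_\alpha$ onto $\{\alpha+1\}\times I_{\alpha+1}$ by the increasing affine bijection. Since $I_0$ is a singleton, a minimal Floyd-Auslander system is almost automorphic over $\Sigma$.

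Replacing the maps on finitely many levels by the identity gives a conjugate system, so we assume $Q(n)\neq\emptyset$ for all $n$. The interval $I_\alpha$ is non-degenerate exactly when $\alpha_n\in Q(n)$ for all large $n$. Hence there are uncountably many non-invertible fibres if and only if $\Lambda$ is infinite.

\section{Preparations}\label{sec:prep}
We first construct central choice domains under the assumption that almost periodicity can be verified by a $G_\delta$ condition on auxiliary data. We then show that PI towers provide such data.

\subsection{A sufficient criterion for central choice domains}
\begin{defn}
A set $B\ssq X$ is \emph{certified} if there are a Polish space $P$, a continuous map $\theta\colon P\to X$, a map $\sigma\colon B\to P$ with $\theta\circ\sigma=\mathrm{id}_B$, and $G_\delta$ sets $H_n\ssq P^n$ $(n\in\N)$ such that $\sigma(B)^n\ssq H_n$ and $(\theta q_1,\dots,\theta q_n)$ is almost periodic for all $(q_1,\dots,q_n)\in H_n$.
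\end{defn}
No regularity is required of $B$ or $\sigma$. A finite set fixed pointwise by a minimal idempotent is certified: take $P=B$. The next proof combines the method of Lusin's separation theorem with that of Mycielski's theorem \cite[14.7 and 19.1]{Kec}.

\begin{prop}\label{prop:criterion}
Let $v\in\Jm(X)$ and let $D\ssq X$ be Borel. If $v|_D$ is not Borel and $v(D)$ is certified, then $X$ contains a central choice domain.
\end{prop}
\begin{proof}
Let $P,\theta,\sigma,H_n$ certify $v(D)$. Equip $X\times P$ with the maximum of the metric of $X$ and a complete metric on $P$, and put $\gamma(x)=(x,\sigma(vx))$ for $x\in D$. Let $\mc H_n\ssq(X\times P)^n$ consist of the tuples $((x_j,q_j))_j$ such that $(q_j)_j\in H_n$ and $(x_j)_j$ is proximal to $(\theta q_j)_j$. This is a $G_\delta$ set containing $\gamma(D)^n$. Write $\mc H_n=\bigcap_kO_{n,k}$ with open sets $O_{n,k}$ decreasing in $k$.

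Call a pair $(B_0,B_1)$ of disjoint subsets of $D$ \emph{large} if no Borel set contains $B_0$ and misses $B_1$. There are disjoint closed sets $A_0,A_1\ssq X$ such that $(D\cap v^{-1}A_0,D\cap v^{-1}A_1)$ is large. Otherwise, for each closed $A$, we could separate $D\cap v^{-1}A$ from each of the sets $\{x\in D:d(vx,A)\ge1/k\}$ by a Borel set, and $D\cap v^{-1}A$ would be Borel.

Every large pair $(B_0,B_1)$ has the following two properties.
\begin{enumerate}[(L1)]
\item For $i\in\{0,1\}$, there is $x\in B_i$ such that, for every neighbourhood $U$ of $\gamma(x)$, the pair remains large when $B_i$ is replaced by $B_i\cap\gamma^{-1}U$.
\item There are open sets $V,V'\ssq X$ with disjoint closures such that $(B_0\cap V,B_1\cap V)$ and $(B_0\cap V',B_1\cap V')$ are large.
\end{enumerate}
Indeed, if (L1) failed, then $B_i$ would be a countable union of sets which can each be separated from $B_{1-i}$ by a Borel set. The union of these Borel sets would separate $B_i$ from $B_{1-i}$. For (L2), let $V^*$ be the union of all open sets on which the trace of the pair is not large. Countably many of these cover $V^*$. After making them disjoint, we can glue the separating Borel sets, so the trace on $V^*$ is not large. Therefore $X\setminus V^*$ has at least two points, and we take small neighbourhoods of two of them.

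Starting from $B_i^\emptyset=D\cap v^{-1}A_i$, we construct large pairs $(B_0^w,B_1^w)$, indexed by finite binary words and decreasing as $w$ is extended, such that for each $k\ge1$:
\begin{enumerate}[(a)]
\item the sets $B_0^w\cup B_1^w$ with $|w|=k$ have pairwise disjoint closures in $X$;
\item $\gamma(B_i^w)$ has diameter at most $1/k$ for $|w|=k$ and $i=0,1$;
\item $\prod_{j=1}^n\ol{\gamma(B^{w_j}_{\phi_j})}\ssq O_{n,k}$ for all distinct $w_1,\dots,w_n$ of length $k$ and all $\phi\in\{0,1\}^n$.
\end{enumerate}
Given level $k-1$, we obtain (a) from (L2) and then (b) from (L1). Item (c) consists of finitely many requirements, each preserved under shrinking, so we may treat them one at a time. Given $w_1,\dots,w_n$ and $\phi$, choose $x_j\in B^{w_j}_{\phi_j}$ as in (L1). Since $(\gamma(x_j))_j\in O_{n,k}$, there are closed neighbourhoods $U_j$ of $\gamma(x_j)$ with $\prod_jU_j\ssq O_{n,k}$. Replace $B^{w_j}_{\phi_j}$ by its intersection with $\gamma^{-1}U_j$. As the $w_j$ are distinct, each pair is changed on at most one side and so stays large.

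For $\omega\in\{0,1\}^\N$ and $i\in\{0,1\}$, the set $\bigcap_k\ol{\gamma(B_i^{\omega|k})}$ is a single point $(c_i(\omega),q_i(\omega))$, which depends continuously on $\omega$. The two members of a large pair have intersecting closures, so (b) gives $c_0(\omega)=c_1(\omega)=:c(\omega)$. By (a), $c$ is a homeomorphism onto a Cantor set $C$. Define $y_i(c(\omega))=\theta q_i(\omega)$, and note that this point lies in $A_i$. By (c), $((c(\omega_j),q_{\phi_j}(\omega_j)))_j\in\mc H_n$ for all distinct $\omega_1,\dots,\omega_n$ and all $\phi$. Thus $C$ is a central choice domain.
\end{proof}

\subsection{Almost periodicity in towers}
Let $\Omega=([0,1]^\N)^G$ with the shift action. Every metrisable flow embeds in $\Omega$, and we regard $\hat X$ as a subflow of $\Omega$. For a countable ordinal $\zeta$, let $\mc K(\Omega^\zeta)$ be the compact metrisable space of nonempty closed subsets of $\Omega^\zeta$. We write $y|\xi$ and $N|\xi$ for the restriction of a point or a set to the coordinates below $\xi$.

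\begin{defn}
A \emph{tower of length $\zeta$} is an invariant set $N\in\mc K(\Omega^\zeta)$ such that $N|(\xi+1)\to N|\xi$ is proximal for every even $\xi<\zeta$ and equicontinuous for every odd $\xi<\zeta$. The set of these towers is denoted by $\mc T_\zeta$.
\end{defn}

\begin{rem}\label{rem:tower}
Suppose that $Y\ssq\hat X$ is minimal and PI of height $h$, and that $\zeta>2\cdot h$. Then $X_h\cong Y_h$ is isomorphic to a tower of length $\zeta+1$ whose projection to the last coordinate is $\kappa_h\colon X_h\to Y$. To see this, record the factor $Y_\xi$ in coordinate $2\cdot\xi$ for $\xi\le h$, the factor $Z_{\xi+1}$ in coordinate $2\cdot\xi+1$ for $\xi<h$, and the factor $Y$ in all remaining coordinates. The steps at limit ordinals and beyond $2\cdot h$ are isomorphisms.
\end{rem}

\begin{lem}\label{lem:tower}
The set $\mc T_\zeta$ is Borel in $\mc K(\Omega^\zeta)$. For each $n$, there is a $G_\delta$ set $H_n\ssq(\mc K(\Omega^\zeta)\times\Omega^\zeta)^n$ such that, whenever $y_j\in N_j\in\mc T_\zeta$ for $j=1,\dots,n$,
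\[
((N_j,y_j))_j\in H_n\iff \bar y=(y_1,\dots,y_n)\text{ is almost periodic.}
\]
\end{lem}
\begin{proof}
Let $d_\xi$ denote the distance, in a fixed compatible metric, between the restrictions of two points or tuples to the coordinates $\le\xi$. Fix $\xi$, $\eps$, $\delta$ and $g$. By compactness, each of the following conditions on $N$ is closed:
\begin{itemize}
\item there are $y,y'\in N$ with $y|\xi=y'|\xi$ and $d_\xi(g'y,g'y')\ge\eps$ for all $g'\in G$;
\item there are $y,y'\in N$ with $y|\xi=y'|\xi$, $d_\xi(y,y')\le\delta$ and $d_\xi(gy,gy')\ge\eps$.
\end{itemize}
Invariance is also a closed condition. Membership in $\mc T_\zeta$ is a countable Boolean combination of such conditions, so $\mc T_\zeta$ is Borel.

Define $H_n$ by the following requirement: for every even $\xi<\zeta$, every $k\in\N$ and every $\bar y'\in\prod_jN_j$ with $\bar y'|\xi=\bar y|\xi$, there is $g\in G$ with $d_\xi(g\bar y',\bar y)<1/k$. For fixed $\xi$ and $k$, its failure is a closed condition on $((N_j,y_j))_j$, again by compactness. So $H_n$ is $G_\delta$.

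Let $\bar y$ be almost periodic, and let $\xi$ and $\bar y'$ be as in the requirement. Then $\bar y'|(\xi+1)$ is proximal to the almost periodic point $\bar y|(\xi+1)$, so its orbit closure contains that point. Hence the requirement holds.

Conversely, assume the requirement. We show by induction on $\xi\le\zeta$ that $\bar y|\xi$ is almost periodic. The initial and limit steps are immediate. Suppose that $\bar y|\xi$ is almost periodic. Then it is fixed by a minimal idempotent $u$ in the Ellis semigroup of the flow $\prod_jN_j$. The point $\bar y'=u\bar y$ is almost periodic and proximal to $\bar y$, and $\bar y'|\xi=\bar y|\xi$. If $\xi$ is odd, equicontinuity gives $\bar y|(\xi+1)=\bar y'|(\xi+1)$. If $\xi$ is even, the requirement places $\bar y|(\xi+1)$ in the orbit closure of $\bar y'|(\xi+1)$, which is minimal. In both cases, $\bar y|(\xi+1)$ is almost periodic.
\end{proof}

\subsection{A uniform bound on heights}
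The next lemma is needed only when $X$ has uncountably many minimal subsets. It is in the spirit of the work of Beleznay and Foreman on distal heights \cite{BF}. The well-foundedness argument is a variant of Bronstein's criterion for PI flows, see \cite{vdW}.

\begin{lem}\label{lem:bound}
If all minimal subflows of $\hat X$ are PI, then their heights are bounded by a countable ordinal.
\end{lem}
\begin{proof}
Let $\mc W$ be the family of closed invariant sets $W\ssq\hat X^2$ which are not contained in the diagonal, have a dense set of almost periodic points, and lie in $Y^2$ for some minimal $Y\ssq\hat X$. For $W,W'\in\mc W$, write $W\prec W'$ if $W'\ssq\RP(W)$.

\emph{The relation $\prec$ is analytic.} A point $x$ of a metrisable flow is almost periodic if and only if for each basic open $U\ni x$ there is a finite $F\ssq G$ with $Gx\ssq F\ol U$. This is a Borel condition. The last two conditions in the definition of $\mc W$ assert the existence of a dense sequence of almost periodic points in $W$, and of an almost periodic $y$ with $W\ssq\ol{Gy}\times\ol{Gy}$. Hence $\mc W$ is analytic. Finally, $W'\ssq\RP(W)$ says that for each basic open $U$ meeting $W'$ and each $k$, there is $g$ with $W\cap\Delta_{1/k}\cap g^{-1}U\ne\emptyset$. This is Borel.

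\emph{The relation $\prec$ is well-founded.} Suppose that $W_k\ssq\RP(W_{k+1})$ for all $k$, with $W_k\in\mc W$. The $W_k$ increase, so they lie in the square of the same minimal set $Y$. The set $W=\ol{\bigcup_kW_k}$ belongs to $\mc W$ and satisfies $W=\RP(W)$. Hence each $G(W\cap\Delta_\eps)$ is open and dense in $W$, and by Baire's theorem, proximal pairs are dense in $W$.

Let $h$ be the height of $Y$ and let $\kappa=\kappa_h\times\kappa_h\colon X_h^2\to Y^2$. Let $\tilde W$ be the closure of the set of almost periodic points in $\kappa^{-1}W$, so that $\kappa\tilde W=W$. By Remark~\ref{rem:tower} and Lemma~\ref{lem:tower}, the almost periodic points form a dense $G_\delta$ subset of $\tilde W$.

We claim that the proximal pairs do so as well. Let $U\ssq X_h^2$ be an open set meeting $\tilde W$, and pick an almost periodic $\tilde w\in U\cap\tilde W$. Every point in the $\kappa$-fibre of $\tilde w$ is proximal to $\tilde w$, so this fibre lies in the open set $GU$. By compactness, so do the fibres over all points near $\kappa\tilde w$. One of these points is a proximal pair in $W$. Any of its preimages in $\tilde W$ is a proximal pair, because $\kappa_h$ is proximal, and some translate of this preimage lies in $U$. This proves the claim.

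Thus a dense set of pairs in $\tilde W$ is both almost periodic and proximal. So $\tilde W$, and hence $W$, is contained in the diagonal. This is a contradiction.

\emph{Conclusion.} An analytic well-founded relation has countable rank \cite[Theorem~31.1]{Kec}. Let $Y\ssq\hat X$ be minimal of height $h$, and for $\xi<h$, put $W_\xi=(\kappa_\xi\times\kappa_\xi)R^2_{\pi_\xi}$. By Theorem~\ref{thm:PI}(iii), almost periodic points are dense in $W_\xi$, and $R^2_{\pi_\xi}$ contains an almost periodic pair off the diagonal. The proximal map $\kappa_\xi$ does not collapse this pair. Hence $W_\xi\in\mc W$. For $\iota<\xi$, the map $X_\xi\to Z_{\iota+1}$ factors through $\pi_\xi$. By Theorem~\ref{thm:PI}(iv), the image of $R^2_{\pi_\xi}$ in $X_\iota^2$ therefore lies in $\RP(R^2_{\pi_\iota})$, which gives $W_\iota\prec W_\xi$. So $h$ is at most the rank of $\prec$.
\end{proof}

\section{Non-Borel implies many minimal idempotents}\label{sec:A}
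We distinguish two cases, according to whether all minimal subflows of $\hat X$ are PI. The first lemma follows the argument of McMahon and of Glasner and Glasner \cite[Section~1]{GG}, adapted to $S$ and to our conclusion.

\begin{lem}\label{lem:nonPI}
If some minimal subflow $Y\ssq\hat X$ is not PI, then $X$ contains a central choice domain.
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:PI} to $Y$, and write $\pi=\pi_\eta$ and $\theta=\rho\circ\kappa_\eta$. Each $R^n_\pi$ is topologically transitive for $S$. For $S=\N$, this follows from transitivity for $\Z$ and the density of almost periodic points, since such points return to each neighbourhood at arbitrarily large positive times. Hence the points with dense $S$-orbit are comeagre in $R^n_\pi$.

The maps $R^n_\pi\to Y_\eta$ are open. By the Kuratowski-Ulam theorem for open maps, there is a fibre $F$ of $\pi$ such that, for every $n$, comeagre many points of $F^n$ have a dense $S$-orbit in $R^n_\pi$. As $\pi$ is not injective, no diagonal pair has a dense orbit in $R^2_\pi$, so $F$ has no isolated points. Mycielski's theorem \cite[19.1]{Kec} gives a Cantor set $K\ssq F$ such that every $n$-tuple of distinct points of $K$ has a dense $S$-orbit in $R^n_\pi$.

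Fix an almost periodic pair $(a,b)\in R^2_\pi$ with $a\ne b$. Then $(\theta a,\theta b)$ is almost periodic, and $\theta a\neq\theta b$ because $\theta$ identifies only proximal pairs. So $q\theta a\ne q\theta b$ for all $q\in E(X)$.

Let $\phi\colon K\to\{a,b\}$ be a non-Borel map. By the choice of $K$ and compactness, there is $p\in E(X)$ with $p\theta c=\theta\phi(c)$ for all $c\in K$. The left ideal $E(X)p$ contains a minimal idempotent $v=qp$. On the compact set $D=\theta K$, the map $v$ takes just the two values $q\theta a$ and $q\theta b$, so $v(D)$ is certified. Moreover, $v|_D$ is not Borel, since $v\theta c=q\theta\phi(c)$ for $c\in K$. Now apply Proposition~\ref{prop:criterion}.
\end{proof}

\begin{lem}\label{lem:PIcase}
If all minimal subflows of $\hat X$ are PI, then $vX$ is certified for every $v\in\Jm(X)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:bound} and Remark~\ref{rem:tower}, there is a countable ordinal $\zeta$ such that every minimal subflow of $\hat X$ is the projection to the last coordinate of a member of $\mc T_{\zeta+1}$. Since $\mc T_{\zeta+1}$ is Borel, it carries a Polish topology finer than the given one \cite[13.1]{Kec}. With this topology,
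\[
P=\{(N,y)\in\mc T_{\zeta+1}\times\Omega^{\zeta+1}: y\in N,\ y_\zeta\in\hat X\}
\]
is Polish, and $\theta(N,y)=\rho(y_\zeta)$ is continuous. The sets $H_n$ of Lemma~\ref{lem:tower} have $G_\delta$ traces on $P^n$, and $\theta$ sends these traces to almost periodic tuples.

Each $b\in vX$ lies in a minimal subset of $X$. Choose a tower $N_b\in\mc T_{\zeta+1}$ which is mapped onto this subset by $y\mapsto\rho(y_\zeta)$. The point $(b)_{b\in vX}$ of $X^{vX}$ is fixed by $v$ and is hence almost periodic. It therefore has an almost periodic preimage $(y^b)_{b\in vX}$ in $\prod_bN_b$. Put $\sigma(b)=(N_b,y^b)$. By Lemma~\ref{lem:tower}, $\sigma(vX)^n\ssq H_n$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume (4). By Lemma~\ref{lem:AE}, for each $\phi\in\{0,1\}^C$ there is a minimal idempotent sending every $c\in C$ to $y_{\phi(c)}(c)$. These idempotents are pairwise distinct. As $|X^X|\le2^\cc$, we obtain (3). Clearly, (3) implies (2). There are at most $\cc$ Borel self-maps of $X$, so (2) implies (1).

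Assume (1). If some minimal subflow of $\hat X$ is not PI, then (4) is Lemma~\ref{lem:nonPI}. Otherwise, (4) follows from Lemma~\ref{lem:PIcase} and Proposition~\ref{prop:criterion} with $D=X$.
\end{proof}

\begin{rem}
The analogous dichotomy for the set $J(X)$ of \emph{all} idempotents needs no structure theory. Let $v\in J(X)$ be non-Borel. Run the proof of Proposition~\ref{prop:criterion} with $D=P=X$ and $\gamma(x)=(x,vx)$, taking for $\mc H_n$ the $G_\delta$ set of those $(\bar x,\bar y)$ with $(\bar y,\bar y)\in\ol{S(\bar x,\bar y)}$. For each $\phi\in\{0,1\}^C$, the elements of $E(X)$ which send both $c$ and $y_{\phi(c)}(c)$ to $y_{\phi(c)}(c)$ for all $c\in C$ then form a nonempty closed subsemigroup. Hence $|J(X)|=2^\cc$.
\end{rem}

\section{Few minimal idempotents imply distal fibres}\label{sec:B}
From now on, $(X,T)$ is a minimal TDS. Its maximal equicontinuous factor $Z$ is a minimal rotation of a compact abelian group with Haar measure $m$. We write $\pi$ both for the factor map and for its powers $X^n\to Z^n$, and $T$ also for the diagonal map on $X^n$. Call a subset of $Z^n$ \emph{diagonally invariant} if it is invariant under adding $(t,\dots,t)$ for every $t\in Z$.

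The next lemma is an application of McMahon's pseudometric \cite{McM78}.

\begin{lem}\label{lem:McM}
Let $\nu$ be an invariant probability measure on $X$, let $n\ge2$, and let $A\ssq X^n$ be closed with $TA\ssq A$. Then $A$ coincides, up to a $\nu^n$-null set, with the $\pi$-preimage of a diagonally invariant Borel set.
\end{lem}
\begin{proof}
For $x\in X$, let $A[x]\ssq X^{n-1}$ be the section of $A$ at $x$. The function $x\mapsto\nu^{n-1}(A[x])$ is upper semicontinuous. It does not decrease along orbits, since $A[x]\ssq T^{-1}A[Tx]$. The set where it is maximal is thus closed and invariant, so the function is constant. In particular, $A[x]=T^{-1}A[Tx]$ up to a null set.

If $x_k\to x$, then $\limsup_kA[x_k]\ssq A[x]$, so $\nu^{n-1}(A[x_k]\setminus A[x])\to0$. As all sections have the same measure, it follows that $\nu^{n-1}(A[x]\triangle A[x'])$ defines a continuous invariant pseudometric on $X$. Its metric quotient is an equicontinuous factor. Hence $1_{A[x]}\in L^2(\nu^{n-1})$ is a continuous function of $\pi x$.

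Thus $1_A$ is unchanged by taking the conditional expectation onto $Z$ in the first variable. The same holds in every other variable, so $1_A=f\circ\pi$ almost everywhere for some $\{0,1\}$-valued $f\in L^2(m^n)$. Since $A=T^{-1}A$ up to a null set, $f$ is invariant under a dense set of diagonal translations, and by continuity under all of them. So $f$ agrees almost everywhere with a Borel function of $(z_2-z_1,\dots,z_n-z_1)$.
\end{proof}

\begin{prop}\label{prop:typical}
Suppose that some $v\in\Jm(X)$ is Borel, and let $n\ge2$. Then for $m^n$-almost every $\bar z\in Z^n$, the set $\pi^{-1}(\bar z)$ is contained in a minimal subset of $X^n$.
\end{prop}
\begin{proof}
Let $\mu$ be an invariant probability measure and put $\nu=v_*\mu$. Since $v$ commutes with $T$, the measure $\nu$ is invariant. So it has full support, and $\pi_*\nu=m$. It is concentrated on the Borel set $vX=\{x:vx=x\}$. Hence $\nu^n$-almost every point is almost periodic.

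Let $U=U_1\times\dots\times U_n$ run through a countable base of open boxes, and put $O_U=\bigcup_{k\ge0}T^{-k}U$. Lemma~\ref{lem:McM} gives a diagonally invariant Borel set $\Gamma_U$ with $X^n\setminus O_U=\pi^{-1}\Gamma_U$ up to a null set. We claim that
\begin{equation}\label{eq:null}
m^n(\pi(U)\cap\Gamma_U)=0.
\end{equation}
Put $m_j=\pi_*(\nu|_{U_j})$. Then $m_j\le m$, and the support of $m_j$ contains the $\sigma$-compact set $\pi(U_j)$. As $U\ssq O_U$, we have $(m_1\times\dots\times m_n)(\Gamma_U)=0$. The sections of $\Gamma_U$ satisfy $\Gamma_U[z]=\Gamma_U[0]+(z,\dots,z)$. Since translation is continuous in $L^1(m^{n-1})$, the function
\[
z\mapsto(m_2\times\dots\times m_n)(\Gamma_U[z])
\]
is continuous. It vanishes $m_1$-almost everywhere, and hence everywhere on $\pi(U_1)$. So $\Gamma_U$ remains null when $m_1$ is replaced by $m|_{\pi(U_1)}$. Repeating this in each coordinate proves \eqref{eq:null}.

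Consider the almost periodic points $\bar x\in X^n$ such that, for all basic $U$, we have $\bar x\in O_U$ if and only if $\pi\bar x\notin\Gamma_U$. They form a set of full $\nu^n$-measure. By inner regularity, $m^n$-almost every $\bar z$ is the image of such a point $\bar x$. By \eqref{eq:null}, we may also assume that $\bar z\notin\pi(U)\cap\Gamma_U$ for all basic $U$. If a basic $U$ meets $\pi^{-1}(\bar z)$, then $\bar z\notin\Gamma_U$, so the orbit of $\bar x$ enters $U$. Therefore $\pi^{-1}(\bar z)$ lies in the orbit closure of $\bar x$, which is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, all minimal idempotents are Borel, so Proposition~\ref{prop:typical} applies. If $Z$ is finite, it shows that all pairs in $X^2$ are almost periodic, so every point is distal. We may thus assume that $m$ is non-atomic.

Proximal points lie in the same fibre. The set $D$ of those $z$ whose fibre contains two distinct proximal points is analytic and hence measurable. Suppose that $m(D)>0$. We use Mycielski's theorem for measure \cite{Myc}: given a non-atomic finite measure on a standard Borel space of positive mass, and a null set in each of its finite powers, there is a set of cardinality $\cc$ no tuple of distinct points of which lies in one of these null sets. Applied in a Borel subset of $D$ of positive measure, it yields $K\ssq D$ with $|K|=\cc$ such that $\pi^{-1}(\bar z)$ consists of almost periodic points for every tuple $\bar z$ of distinct points of $K$.

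For $z\in K$, choose distinct proximal points $x^0_z,x^1_z\in\pi^{-1}(z)$. For every $\phi\in\{0,1\}^K$, Lemma~\ref{lem:AE} gives a minimal idempotent $v_\phi$ fixing all the points $x_z^{\phi(z)}$. No minimal idempotent fixes both $x_z^0$ and $x^1_z$, as this pair is not almost periodic. So the $v_\phi$ are pairwise distinct, contradicting $|\Jm(X)|<2^\cc$. Hence $m(D)=0$.

In particular, there are distal points, and they have full measure for every invariant measure. For an ergodic measure of positive entropy, almost every point belongs to a proper asymptotic pair \cite{BHR}. So $(X,T)$ has zero entropy by the variational principle. Finally, if each fibre consists of mutually proximal points, then the fibres over $Z\setminus D$ are singletons.
\end{proof}

\section{Almost automorphic and Floyd-Auslander systems}\label{sec:C}
Let $(X,T)$ be almost automorphic. The set of $z\in Z$ with singleton fibre is comeagre and forward invariant. Each $p\in E(X)$ covers a translation of $Z$, and idempotents cover the identity.

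Let $M$ be a minimal left ideal. Since $E(X)$ maps onto the group of translations, so does $M$. Given a fibre, some $q\in M$ therefore maps it into a singleton fibre. As $M=E(X)q$, every element of $M$ collapses this fibre to a point. Consequently, \emph{every element of $M$ collapses all fibres, and it is an idempotent if it covers the identity.}

\begin{proof}[Proof of Theorem~\ref{thm:C}: the criterion]
Suppose that $A_0,A_1$ and $(t_\ell)$ are as in the statement. Passing to a subsequence and translating, we may assume that $t_\ell\to0$. Choose $p_\ell\in M$ covering the translation by $t_\ell$. For a non-principal ultrafilter $\mc U$ on $\N$, the limit $p_{\mc U}=\lim_{\mc U}p_\ell\in M$ covers the identity, so it is a minimal idempotent. If $x$ and $z$ satisfy \eqref{eq:fib}, then $p_{\mc U}$ maps $\pi^{-1}(z)$ into $A_i$, where $i=\lim_{\mc U}x_\ell$. Since $x$ is arbitrary, the continuous map $\mc U\mapsto p_{\mc U}$ is injective. So $\Jm(X)$ contains a copy of $\beta\N\setminus\N$, hence one of $\beta\N$, and it has cardinality $2^\cc$.

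Conversely, let $C$ be a central choice domain, with maps $y_0,y_1$, as provided by Theorem~\ref{thm:A}. Choose disjoint closed neighbourhoods $A_i$ of the sets $y_i(C)$. Take distinct $c_1,\dots,c_n\in C$ and $\phi\in\{0,1\}^n$. The orbit closure of $\bar y=(y_{\phi_j}(c_j))_j$ is minimal and projects onto $\{(\pi c_j+t)_j:t\in Z\}$. For comeagre many $t$, all the points $\pi c_j+t$ have singleton fibres. Take a point of the orbit closure over such a tuple. Its orbit comes arbitrarily close to $\bar y$, so there is $t\in Z$ with
\[
\pi^{-1}(\pi c_j+t)\ssq\operatorname{int}A_{\phi_j}\qquad(j=1,\dots,n).
\]
By compactness, these inclusions persist when the $c_j$ are moved slightly.

We can therefore recursively choose $t_\ell\in Z$ and nonempty clopen sets $C_w\ssq C$, decreasing as the binary word $w$ is extended, such that $\pi^{-1}(\pi c+t_\ell)\ssq A_{w_\ell}$ whenever $|w|=\ell$ and $c\in C_w$. At each step, we apply the above to two points from each set of the previous level. For $x\in\{0,1\}^\N$, any $z\in\pi(\bigcap_\ell C_{x|\ell})$ satisfies \eqref{eq:fib}.
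\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}: Floyd-Auslander systems]
We use the notation of Section~\ref{sec:FA}. Put $D=\prod_nQ(n)$. This set has empty interior. For $\alpha\in D$ we have $I_\alpha=[0,1]$, while for $\alpha\notin D$, the set $I_\alpha$ lies in $[0,1/2]$ or in $[1/2,1]$.

Suppose that $\Lambda$ is finite. A minimal idempotent is determined by choosing one point in each of the countably many non-degenerate fibres, so $|\Jm(X)|\le\cc$. By Lemma~\ref{lem:AE}, every point of such a fibre is fixed by some minimal idempotent, which then collapses the fibre to this point. Hence $|\Jm(X)|=\cc$.

Suppose that $\Lambda$ is infinite. Let $\Sigma_n$ be the open subgroup of elements whose first $n-1$ digits vanish, and define $\beta\in D$ by $\beta_n=\min Q(n)$. For $n\in\Lambda$, put
\[
d_n=(\max Q(n)-\min Q(n))\,p_1\cdots p_{n-1}\in\N\cap\Sigma_n.
\]
Adding $d_n$ to $\beta$ changes only the $n$-th digit, and this digit stays in $Q(n)$.

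The closure of $\{kd_n:k\ge0\}$ is a closed subgroup of finite index, so it is open. Since $D$ has empty interior, there is $k\ge0$ with $\beta+kd_n\in D$ and $\beta+(k+1)d_n\notin D$. Hence $T^{d_n}$ either maps $(\beta+kd_n,0)$ to a point of height at least $1/2$, or maps $(\beta+kd_n,1)$ to a point of height at most $1/2$. Approximate the point in question by a point in a singleton fibre. We obtain $s_n\in\Sigma_n$ with
\begin{equation}\label{eq:sep}
I_{\beta+s_n}\ssq U_0\qquad\text{and}\qquad I_{\beta+d_n+s_n}\ssq U_1,
\end{equation}
where $(U_0,U_1)$ is either $([0,\frac18),(\frac38,1])$ or $((\frac78,1],[0,\frac58))$.

One of these two pairs occurs for infinitely many $n$. As $X$ is compact, \eqref{eq:sep} persists under small changes of $s_n$. We can thus choose $n_1<n_2<\dots$ in $\Lambda$, all with the same pair $(U_0,U_1)$, such that with $t_\ell=s_{n_\ell}$,
\begin{equation}\label{eq:sep2}
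I_{\beta+i\,d_{n_\ell}+t_\ell+r}\ssq U_i\qquad(i\in\{0,1\},\ r\in\Sigma_{n_{\ell+1}}).
\end{equation}

Given $x\in\{0,1\}^\N$, let $z=\beta+\sum_jx_jd_{n_j}$. Fix $\ell$ and put $r=\sum_{j>\ell}x_jd_{n_j}\in\Sigma_{n_{\ell+1}}$. The points $z+t_\ell$ and $\beta+x_\ell d_{n_\ell}+t_\ell+r$ agree from digit $n_\ell$ onwards. At each position $n<n_\ell$, both have a digit in $Q(n)$, and such digits contribute the identity map. So the two points determine the same interval, and \eqref{eq:sep2} gives $I_{z+t_\ell}\ssq U_{x_\ell}$. This is \eqref{eq:fib} for the disjoint closed sets $A_i=X\cap(\Sigma\times\ol{U_i})$. Hence $|\Jm(X)|=2^\cc$.
\end{proof}

\end{document}
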